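# Metrical Separability of the Energy Surfaces of Disordered Spin Systems and Its Stability Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ spins in independent random fields, with a few-spin interaction of arbitrary geometry. If the norm of the interaction is below $\exp(-CN^{1/4}\ln^{3/4}N)$, then with high probability every configuration keeps all but a vanishing fraction of its spins forever, even under energy-conserving quantum jumps. We also construct a few-spin interaction of norm at most $\exp(-cN^{1/4})$ under which some configuration reverses a finite fraction of its spins. The exponent $1/4$ is therefore optimal.

---

Statistical mechanics replaces the motion of a system by an average over the states of given energy. The replacement fails if the energy surface falls into parts which the motion does not connect. Skrebnev and Ovchinnikov [1] observed such metrical separability numerically for 3, 4, 6 and 8 spins, and proposed that random quantum jumps remove it.

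Their example is explained by symmetry. If one of $N$ equivalent spins is initially reversed, the $N-1$ states obtained by moving the reversal have equal amplitudes, so none acquires a probability above $1/(N-1)$. This argument is lost once the couplings are unequal.

We shall prove that unequal Larmor frequencies produce separability without any symmetry, at all energies and for all times. We shall also determine, up to a logarithmic factor in the exponent, how large an arbitrary few-spin interaction this separability can withstand.

Take $N$ spins $1/2$ with the Hamiltonian

$$H=H_z+V,\qquad H_z=\sum_i\omega_i\left(I_z^i+\tfrac12\right), \tag{1}$$

where the $\omega_i$ are independent and uniform on $[1,2]$. The Hermitian operator $V$ does not depend on $\omega$. It is a *$k$-spin interaction* if it is a sum of terms each acting on at most $k$ spins. An example with $k=2$ is the interaction of [1] with arbitrary real couplings,

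$$V=\sum_{i<j}a_{ij}\left[I_z^iI_z^j-\tfrac14(I_+^iI_-^j+I_-^iI_+^j)+I_+^iI_+^j+I_-^iI_-^j\right]. \tag{2}$$

The product basis functions $\Phi_x$ are labelled by configurations $x\in\{0,1\}^N$, and $H_z\Phi_x=(\omega\cdot x)\Phi_x$. We write $|v|$ for the $\ell^1$ norm and $\|v\|$ for the Euclidean norm. Let $P_E$ be the eigenprojections of $H$. We call $H$ *completely separable* if

$$\sum_E\|P_E\Phi_x\|\,\|P_E\Phi_y\|\le e^{-N}\quad\text{whenever}\quad |x-y|>\frac{10N}{\ln N}. \tag{3}$$

The left side bounds the transition amplitude at every time. A system started in any $\Phi_x$ is then found outside the ball of radius $10N/\ln N$ about $x$ with probability at most $e^{-N}$. Balls of radius $o(N)$ contain $e^{o(N)}$ configurations. Hence an energy shell with $e^{sN}$ configurations contains $e^{(s-o(1))N}$ initial states whose motions stay in disjoint balls.

**Theorem 1.** *There is an absolute constant $C$ such that, for fixed $k$ and large $N$, every $k$-spin interaction with*

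$$\|V\|\le\exp\left(-CkN^{1/4}\ln^{3/4}N\right)$$

*gives a completely separable $H$ with probability at least $1-e^{-N^{1/4}}$.*

**Theorem 2.** *There are constants $c,C>0$ and, for every large $N$, a 77-spin interaction with $\|V\|\le\exp(-cN^{1/4})$ which has the following property. With probability $1-o(1)$ there are a configuration $x$ and a time $T\le e^{C\sqrt N}$ such that*

$$\sum_{y:\ |y-x|\ge N/7}\left|\langle\Phi_y,e^{-iTH}\Phi_x\rangle\right|^2\ge\frac13 .$$

Let $\varepsilon_k(N)$ be the supremum of those $\varepsilon$ for which every $k$-spin interaction of norm at most $\varepsilon$ gives (3) with probability at least $1/2$. The two theorems show that

$$\varepsilon_k(N)=\exp\left(-N^{1/4+o(1)}\right)\quad\text{for every fixed }k\ge77. \tag{4}$$

The exponent has a simple heuristic origin. Let $\|V\|=e^{-m}$ and ignore logarithms. A resonant transition reverses about $m$ spins and has amplitude $e^{-m^2}$. Tuning it to that accuracy uses $m^2$ bits of the initial configuration. About $m^2$ tuned transitions generate enough states to tune all further ones, and they can be afforded when $m^4\lesssim N$.

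**Proof of Theorem 1.** For a large absolute integer $A$, put

$$q=\lfloor (N/\ln N)^{1/4}\rfloor,\qquad \delta=N^{-Aq},\qquad \eta_j=\delta^{q^j}\ \ (j=0,1,2),\qquad \zeta=\delta^{q^3/4}.$$

Then $N^{q^4}\le e^N$ and $\zeta\le e^{-AN/8}$. The constants in $e^{O(N)}$ below do not depend on $A$.

Let $\|B\|_{(\mu)}$ be the largest row or column sum of the matrix $|B_{xy}|\delta^{-\mu|x-y|}$. This norm is submultiplicative and dominates the operator norm. With $C=8A$ we have $\|V\|\le\delta^{8k}$. Since $V_{xy}=0$ for $|x-y|>k$, it follows that $\|V\|_{(5)}\le\delta^2$.

**Lemma 1.** *Let $\omega$ be uniform in a cube of side $\rho$ in $\mathbb R^N$, and let $f$ be a continuous map of the cube to $\mathbb R^n$, $n\le N$. Suppose that $\|f(\omega)-f(\omega')\|\ge\theta\|\omega-\omega'\|$ whenever $\omega-\omega'$ lies in a given $p$-dimensional subspace. Then*

$$\Pr\left(\max_i|f_i|\le\eta\right)\le\left(\frac{2N^{3/2}\eta}{\theta\rho}\right)^p .$$

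*Proof.* The event meets each translate of the subspace in a set of diameter at most $2\sqrt N\eta/\theta$. The projection of the cube on the orthogonal complement has volume at most $\binom Np\rho^{N-p}$. Apply Fubini's theorem. ∎

We shall twice use the following elimination. Let $M=D+B$ be a Hermitian matrix on a set $S$, with $D$ diagonal and $\|B\|_{(\mu)}\le\eta^2\le1/4$. Suppose that $|D_{xx}|\ge\eta$ outside $S'\subset S$. By the Neumann series, every function $f$ on $S'$ has a unique extension $Wf$ with $MWf=0$ outside $S'$, and

$$\|W-1\|_{(\mu)}\le2\eta,\qquad W^\dagger MW=D|_{S'}+B',\qquad \|B'\|_{(\mu)}\le2\eta^2. \tag{5}$$

Every null vector of $M$ is the extension of a null vector of $W^\dagger MW$.

Divide $[1,2]^N$ into coarse cubes of side $\eta_0^2$, and these into fine cubes of side $\eta_1^2$. Except with probability $12\delta(2N+1)^q$, we have $|\omega\cdot v|>6\delta$ for all $v\in\{0,\pm1\}^N$ with $0<|v|\le q$. We keep only the coarse cubes which contain such an $\omega$. Fix $E_0$ in the grid $\eta_2^2\mathbb Z\cap[-1,2N+1]$, which has $e^{o(N)}$ points, and let $|E-E_0|\le\eta_2^2$.

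Let $S_0$ consist of those $x$ for which $|\omega\cdot x-E_0|\le2\eta_0$ at the centre of the coarse cube. Its points are more than $q$ apart. Apply (5) to $H-E$, with $\mu=5$ and $\eta=\eta_0$. Throughout the cube this gives a matrix $M_0$ on $S_0$, whose off-diagonal part has $\|\cdot\|_{(3)}\le\delta^{2q}=\eta_1^2$. Denote its diagonal entries by $h_x$.

The derivative of $W$ takes values supported outside $S_0$, where $(H-E)W$ vanishes. The derivative of $M_0$ is therefore $W^\dagger\,\partial(H-E)\,W$. Since $\partial(H-E)$ is diagonal, differentiation in a direction $u$ of $\omega$, or in $E$, gives for $j=0$

$$\partial_uM_j=\operatorname{diag}(u\cdot x)+O(\sqrt N\delta^2\|u\|),\qquad \partial_EM_j=O(1), \tag{6}$$

in operator norm.

Let $S_1$ consist of those $x\in S_0$ for which $|h_x|\le2\eta_1$ at $E_0$ and at the centre of the fine cube. By (6), throughout that cube $|h_x|\le3\eta_1$ on $S_1$ and $|h_x|\ge\eta_1$ on $S_0\setminus S_1$. A second use of (5), with $\mu=3$, gives a matrix $M_1$ on $S_1$. The composite extension satisfies $\|W-1\|_{(3)}\le5\delta$, so (6) also holds for $j=1$.

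A *link* is a pair of points of $S_1$ at distance at most $q^2$, and its *vector* is their difference. The links divide $S_1$ into connected *clusters*. Thus

$$M_1=\bigoplus_{\mathcal C}h_{\mathcal C}+B,\qquad \|B\|_{(1)}\le\delta^{2q^2}=\eta_2^2, \tag{7}$$

where $h_{\mathcal C}$ is the diagonal block of the cluster $\mathcal C$. Call $\mathcal C$ *resonant* if $h_{\mathcal C}$, taken at $(\omega,E_0)$, has an eigenvalue in $[-2\eta_2,2\eta_2]$.

There are only $N$ random variables, so distant resonances need not be independent. We count resonances by their linear rank instead. A *frame* is an affine space through a configuration, spanned by at most $2q^2$ vectors of $\{0,\pm1\}^N$ whose total $\ell^1$ length is at most $2q^4$. We need three facts about frames:

- There are at most $2^N(4Nq^2+1)^{2q^4}=e^{O(N)}$ of them.
- A frame contains at most $2^{2q^2}$ configurations, since some $2q^2$ coordinates determine its points [2].
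- Two configurations in a frame differ in at most $2q^4$ places.

We now exclude two events, for all $E_0$ in the grid.

(I) There are $q^2$ links with linearly independent vectors $v_i$, each having an end in the same frame.

(II) Some frame contains $q+1$ resonant clusters which are affinely independent modulo the span $\Lambda$ of their link vectors. (Each cluster is a single point modulo $\Lambda$.)

For (I), condition on the coarse cube, which fixes $S_0$. There are $e^{O(N)}$ choices of the frame and of the pairs $(x_i,x_i+v_i)$ in $S_0$. The Gram determinant of the $v_i$ is a positive integer, and the singular values of the matrix $(v_i)$ are at most $N$. Hence at least half of them are at least $1/N$. On the span of the corresponding singular vectors in $\mathbb R^N$, (6) shows that the functions $f_i=h_{x_i+v_i}-h_{x_i}$ satisfy Lemma 1 with $\theta=1/(2N)$. Links require $|f_i|\le6\eta_1$, which has probability at most

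$$\left(24N^{5/2}\eta_1/\eta_0^2\right)^{q^2/2}\le\zeta .$$

For (II), condition on the fine cube, which fixes the clusters. There are $e^{O(N)}$ choices of the frame, of clusters $\mathcal C_0,\dots,\mathcal C_q$ in it, and of the index of an ordered eigenvalue $\lambda_j$ of each block. Pick $x_j\in\mathcal C_j$ and project the $q$ vectors $x_j-x_0$ on $\Lambda^\perp$. Their Gram determinant is a positive integer divided by the Gram determinant of a basis of $\Lambda$ consisting of link vectors. By Hadamard's inequality it is at least $N^{-2q^2}$. The singular values are at most $N$, so at least $q/2$ of them are at least $N^{-3q}$.

For $u\in\Lambda^\perp$ the leading term of (6) is a scalar on each of these clusters. By Weyl's inequality, the functions $f_j=\lambda_j-\lambda_0$ therefore satisfy Lemma 1 with $p\ge q/2$ and $\theta=N^{-3q}/2$. Resonance requires $|f_j|\le4\eta_2$, which has probability at most

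$$\left(16N^{3q+3/2}\eta_2/\eta_1^2\right)^{q/2}\le\zeta .$$

The two events thus have total probability at most $e^{O(N)}\zeta$.

Let $d(x,y)$ be the least total $\ell^1$ length of a sequence of steps from $x$ to $y$, when motion within a cluster is free. A *route* is such a shortest sequence which starts in a cluster and has length at most $q^3$. Steps between different clusters are longer than $q^2$, so a route can be taken to have at most $q$ steps. Resonant clusters joined by chains of routes from one resonant cluster to another form a *family*.

**Lemma 2.** *Suppose that neither (I) nor (II) occurs. If $x_0$ belongs to a family $\mathcal F$ and $d(y,\mathcal F)\le q^3$, then $|y-x_0|\le2q^4$.*

*Proof.* To a collection of clusters and routes associate the affine space $L$ through $x_0$ spanned by its link and step vectors. Call the collection a *web* if it lies in $L$ and its link vectors have rank less than $q^2$. If a web has at most $q$ routes, then $L$ is a frame.

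A web with fewer than $q$ routes remains a web when we add a route starting in one of its clusters, together with all the clusters the route meets. To see this, add the new steps and links one at a time, each from a point already reached. The growing space $L$ contains every point reached. If the rank of the links became $q^2$, then $L$ would still be a frame and (I) would occur. The same argument shows that the cluster $\mathcal C_0$ of $x_0$ is a web.

Enumerate the family so that $\mathcal C_i$ is reached from an earlier cluster by a route $\pi_i$. Let $w_i$ be the difference of the ends of $\pi_i$, and let $\Lambda_i$ be the span of the link vectors of $\mathcal C_0,\dots,\mathcal C_i$. We construct index sets $I_i$, with fewer than $q$ elements, such that:

- the $w_j$, $j\in I_i$, form a basis of $\operatorname{span}(w_1,\dots,w_i)$ modulo $\Lambda_i$;
- the clusters $\mathcal C_0,\dots,\mathcal C_i$, the routes $\pi_j$ with $j\in I_i$, and the clusters on these routes form a web.

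Start with $I_0=\emptyset$. Given $I_{i-1}$, add $\pi_i$ to the web. The resulting frame contains $\mathcal C_0,\dots,\mathcal C_i$. Choose the basis indices $I_i$ from $I_{i-1}\cup\{i\}$. There are fewer than $q$ of them, since otherwise (II) occurs.

Now discard the other routes and the clusters used only by them. Every retained $w_j$ is a sum of retained link and step vectors. The new $L$ therefore contains $\mathcal C_0,\dots,\mathcal C_i$, and hence also the retained routes and their clusters. The rank of the links has not increased, so we again have a web.

When the family is exhausted, add a route to $y$. Then $x_0$ and $y$ lie in one frame. ∎

Let $\psi$ be a normalized eigenvector with energy $E$, and choose $E_0$ accordingly. Its restriction $\psi_1$ to $S_1$ satisfies $M_1\psi_1=0$ and $\psi=W\psi_1$. On a nonresonant cluster, $\psi_1=-h_{\mathcal C}^{-1}B\psi_1$ with $\|h_{\mathcal C}^{-1}\|\le1/\eta_2$. In particular, resonant clusters exist.

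Let $f(x)$ be the $d$-distance from $x$ to the resonant clusters. It is constant on clusters, and $|f(x)-f(y)|\le|x-y|$. By (7),

$$\|\delta^{-f}\psi_1\|\le1+\eta_2\|\delta^{-f}\psi_1\| .$$

Since $\|W\|_{(1)}\le2$, we obtain

$$|\psi(x)|\le4\delta^{f(x)}. \tag{8}$$

Suppose that $|\psi(x)|\ge\sqrt\zeta$. Let $\mathcal U$ be the component of $x$ in the set $\{|\psi|\ge\zeta\}$, where points at distance at most $2k$ are regarded as adjacent. By (8), $f\le q^3/4+1$ on $\mathcal U$. The resonant clusters nearest to adjacent points therefore belong to one family. By Lemma 2, $\mathcal U$ has diameter at most $4q^4$.

Let $\chi$ be the indicator of the $k$-neighbourhood of $\mathcal U$. The vector $(H-E)\chi\psi=[V,\chi]\psi$ involves only values of $\psi$ smaller than $\zeta$, so its norm is at most $2^N\zeta$. Consequently the restriction of $H$ to the ball of radius $5q^4$ about $x$ has an eigenvalue within $2^N\sqrt\zeta$ of $E$.

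Take two such balls, with centres satisfying $|x-y|>10q^4$. Under $\omega\to\omega+t(x-y)$, $t>0$, the difference between any ordered eigenvalue of the first and any of the second increases by at least $t(|x-y|-10q^4)\ge t$. Apply Lemma 1 with $p=1$ to the at most $16^N$ choices of centres and indices. Except with probability $e^{O(N)}\sqrt\zeta$, all these differences exceed $2^{N+1}\sqrt\zeta$ in modulus. Then every normalized eigenvector satisfies

$$\min(|\psi(x)|,|\psi(y)|)<\sqrt\zeta\quad\text{for}\quad|x-y|>10q^4. \tag{9}$$

If $P_E\Phi_x$ and $P_E\Phi_y$ are nonzero, normalize them, choose phases making their inner product nonnegative, and apply (9) to their normalized sum. This gives $\min(\|P_E\Phi_x\|,\|P_E\Phi_y\|)\le\sqrt{2\zeta}$. The sum in (3) is therefore at most $2^N\sqrt{2\zeta}$. For large $A$ this is below $e^{-N}$, and the excluded probabilities add up to less than $e^{-N^{1/4}}$. Theorem 1 is proved. ∎

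**Proof of Theorem 2.** We group the spins into blocks, each having two distant configurations of nearly equal energy. A small number of blocks are tuned accurately and encode a particle on a torus. The Hall drift of this particle sweeps all the other blocks slowly through resonance. The notation of the preceding proof is no longer needed.

Some spins will enter $V$ only through $I_z$, and we call them *static*. Their orientations belong to the initial configuration, so they may depend on $\omega$ although $V$ does not. Put $m=\lfloor c_1N^{1/4}\rfloor$, with a small constant $c_1$.

A *block* has $2m$ positions. Each position contains two spins and a static spin which selects one of them. Let $b_i$ be the projection on the selected spin being up if $i\le m$, and down if $i>m$. Let $b_i^+$ change $b_i$ from 0 to 1. With $b_0=1$ and $b_{2m+1}=0$, define the 6-spin operators

$$t_i=b_{i-1}\,b_i^+\,(1-b_{i+1}).$$

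Fix the static and unselected spins. Denote by $|j\rangle$ the state in which $b_i=1$ exactly for $i\le j$. The span of these states is invariant under $t_i$ and $t_i^\dagger$, and on it $t_i=|i\rangle\langle i-1|$. Let $e_j$ be the Zeeman energy of $|j\rangle$ relative to $|0\rangle$.

We use Lueker's theorem [3] in the following form. There is $c>0$ such that, for large $n$ and independent variables $\xi_1,\dots,\xi_n$ uniform on $[-1,1]$, with probability at least $1-e^{-cn}$ every point of $[-\frac12,\frac12]$ lies within $e^{-cn}$ of a subset sum.

In our case $e_{2m}=\xi_0+\sum_{i=1}^{2m}s_i\xi_i$, where $s_i\in\{0,1\}$ are the selectors and $\xi_1,\dots,\xi_{2m}$ are independent with density $1-|\xi|$ on $[-1,1]$. Except with probability exponentially small in $m$, we have $|\xi_0|\le m/160$, and each of the intervals $\pm[\frac18,\frac14]$ contains at least $m/20$ of the first $m$ variables. These suffice to bring the sum into $[-\frac14,\frac14]$. The law of each remaining variable contains the uniform law on $[-\frac12,\frac12]$ with weight $\frac12$, so Lueker's theorem, rescaled, supplies the final correction.

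Thus, with probability $1-o(1)$, the selectors of all blocks can be chosen so that

$$|e_{2m}|\le\beta:=e^{-c_0m},\qquad 1-\beta\le e_j\le2m\quad(0<j<2m), \tag{10}$$

where $c_0>0$ is absolute. The rest of the proof is deterministic.

For each block include $-\beta\sum_{i\ne m}(t_i+t_i^\dagger)$ in $V$. This term conserves the *bit* $z=b_m$. In the sectors $z=0,1$ the block has positive ground states $g_0,g_1$, which lie within $O(\beta)$ of $|0\rangle$ and $|2m\rangle$. Their energies differ by $\Delta=O(\beta)$, and the other levels are higher by at least $1-O(\beta)$. By the eigenvalue equation, each component with $0<j<2m$ is at least $\beta/3m$ times either neighbour in its sector. Hence

$$a:=\langle g_1,t_mg_0\rangle\ge a_0:=(\beta/3m)^{2m}.$$

We fix the scales

$$\lambda=a_0^{12},\qquad\kappa=\lambda^7,\qquad\gamma=\lambda^8,\qquad w=\lambda^9,\qquad F=\lambda^{13}. \tag{11}$$

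Note that $\ln(1/\lambda)=O(m^2)$ and $\kappa^2=\lambda F$. Also, $a_0$ is smaller than any fixed power of $\beta$, and $\beta$ is smaller than any fixed power of $1/N$.

Next we encode a long cycle in few bits. Take bits $v_l,d_l,u_l$ for $1\le l\le n$. A state is *legal* if exactly one of the bits $d_l,u_l$ equals 1, and $v_j=0$ for all $j$ above its index. Put $L_l=2^{n-l+2}-2$, so that there are $2L_1$ legal states. With superscripts $\pm$ for raising and lowering, and with $u_0$ meaning $d_1$, set

$$S=\sum_{l<n}d_l^-d_{l+1}^+(1-v_{l+1})+d_n^-u_n^++\sum_l u_l^-\left(d_l^+v_l^++u_{l-1}^+v_l^-\right),$$

$$\nu=\sum_l\left[L_lv_l+(l-1)d_l+(l-2+L_l)u_l\right]. \tag{12}$$

The operator $S$ performs the depth-first tour of a binary tree. Each of its monomials, and each adjoint, preserves the legal subspace. Exactly one monomial acts on each legal state. Since $L_{l-1}=2L_l+2$, every move increases $\nu$ by 1, except for the move from $2L_1-1$ to 0. Thus $S$ is the cyclic shift of $\nu$. Moreover, $v_1=1$ exactly when $\nu\ge L_1$.

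Add $r$ further bits, exactly one of which equals 1 in a legal state, and let $\xi\in\{0,\dots,r-1\}$ be its position. Then $X=r\nu+\xi$ ranges over $\mathbb Z_D$, where $D=2L_1r$. A shift of $X$ by less than $r$ moves $\xi$ and applies $1$, $S$ or $S^\dagger$. It is therefore a sum of $O(rn)$ monomials of degree at most 5. The cyclic distance from 0,

$$\tau(X)=X+v_1(D-2X),$$

is a quadratic polynomial in the bits.

Take two such coordinates $X,Y$ and one more bit, with Pauli matrices $\boldsymbol\sigma$. Let $p_1,p_2$ be the quasimomenta. Let $\mathbf n(p)$ be the unit vector along $(\sin p_1,\sin p_2,1-\cos p_1-\cos p_2)$, as in the model of [4]. This analytic map has degree $\pm1$, since the south pole has a single, regular preimage. Therefore

$$\Omega=\tfrac12\,\mathbf n\cdot(\partial_1\mathbf n\times\partial_2\mathbf n)$$

has mean $\bar\Omega=\pm1/2\pi$. Using Fourier series, choose real analytic periodic functions $f_1,f_2$ with $\partial_1f_1-\partial_2f_2=\bar\Omega-\Omega$. Put

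$$Q=\tfrac12(1+\mathbf n\cdot\boldsymbol\sigma),\qquad \Pi=1-Q,\qquad K=2\gamma Q+Ff_1,\qquad \Gamma=f_2-\tfrac12(\mathbf n\times\partial_1\mathbf n)\cdot\boldsymbol\sigma .$$

The Pauli algebra gives

$$i[K,\Gamma]=-2\gamma\,\partial_1Q,\qquad \Pi(\partial_1f_1-\partial_2\Gamma)\Pi=\bar\Omega\,\Pi. \tag{13}$$

The operators $Q$ and $\Gamma$ have exponentially decaying kernels. Their commutators with a function of $(X,Y)$ are thus bounded by a constant times its Lipschitz constant.

Choose $r=O(m^2)$ so that omitting the shifts of size $r$ or more changes $K$ by at most $\lambda^{30}$. Then choose $n=O(m^2)$ so that $N^3\beta\le FD\le4N^3\beta$. The truncated $K$ is a sum of $O(r^4n^2)=O(N^3)$ monomials of degree at most 11, with coefficients $O(\gamma)$.

We represent each of these $O(m^2)$ bits by a block, and store its numbers $\Delta$ and $a_0/a$ in static spins. This is possible because every number in $[-1,1]$ lies within $2^{-s}$ of an eigenvalue of $\sum_{j=1}^s2^{1-j}I_z^j$. For $\Delta$ we multiply this operator by a constant of order $\beta$. We include $-\Delta z$ in $V$, and represent the raising operator of the bit by the 7-spin operator $a_0^{-1}(a_0/a)\,t_m$.

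With $s=O(m^2)$, the rounding changes $H$ by at most $\lambda^{30}$. We shall consider only times up to $\lambda^{-26}$, so by Duhamel's formula we may treat the stored numbers as exact. So far we have used $O(m^4)$ spins, which is at most $N/2$ for small $c_1$.

From the remaining spins form $\lfloor N/12m\rfloor$ *untuned* blocks, with bits $z_j$ and parameters $\Delta_j,a_j$, which are not stored. Complete $V$ by adding:

- the truncated $K$, written in terms of the blocks;
- the term $-\gamma a_0^{-1}(t_m+t_m^\dagger)$ for each untuned block;
- the diagonal term $F\tau(Y)+FN^{-2}\left(D/4-\tau(X)\right)\sum_jz_j$.

The result is a 77-spin interaction, independent of $\omega$. Summing the coefficients gives $\|V\|\le N^{O(1)}\beta\le\exp(-cN^{1/4})$.

We work in the invariant space spanned by products of the states $|j\rangle$ with legal bits. Let $J$ be the isometry which sends a string of bits to the corresponding product of the states $g_0,g_1$. After subtracting a constant, write $H=H'+R$, where $R$ consists of the first two items above. The row sums of $R$ are at most $O(N^3)\gamma a_0^{-11}\le\kappa$. The operator $H'$ commutes with all bits and with $JJ^\dagger$, and it exceeds $1/2$ on the complement of the range of $J$. Finally, $J^\dagger HJ=H_*+O(\lambda^{30})$, where

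$$H_*=K+F\tau(Y)+h(X),$$

$$h(X)=\sum_j\left\{\left[\Delta_j+\frac F{N^2}\left(\frac D4-\tau(X)\right)\right]z_j-\gamma\frac{a_j}{a_0}\sigma_j^x\right\}. \tag{14}$$

The operator $h(X)$ has norm at most $FD/N$ and Lipschitz constant at most $F/N$. Its lowest eigenvalue $\mu(X)$ is separated from the others by at least $2\gamma$. The square brackets in (14) exceed $\beta$ at $X=0$, and they are below $-\beta$ when $\tau(X)\ge3D/8$. Since $N\gamma/a_0\ll\beta$, the ground state has all $z_j=0$ in the first case and all $z_j=1$ in the second, up to $o(1)$ in norm.

It remains to show that $X$ travels from 0 to $D/2$ while the untuned blocks stay in this ground state. Put

$$U=F\tau(Y)+\mu(X),\qquad G=H-U,\qquad E=U(0,D/4).$$

Suppose that $\|\psi\|\le1$ and that either $\|(H-E)\psi\|\le\kappa$ or $\|G\psi\|\le\kappa$. Projecting on the complement of the range of $J$ shows that $\phi=J^\dagger\psi$ satisfies

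$$\psi=J\phi+O(\kappa),\qquad J^\dagger H\psi=H_*\phi+O(\kappa^2). \tag{15}$$

We first show that $G$ has a spectral gap. Let $h'=h-\mu$ and $G_0=2\gamma Q+h'\ge0$, so that $H_*-U=G_0+O(F)$. We have $h'^2\ge2\gamma h'$ and $Qh'+h'Q=2Qh'Q+O(F)$. Hence $G_0^2\ge2\gamma G_0-O(\gamma F)$, and the eigenvalues of $G_0$ below $3\gamma/2$ are $O(F)$. Also $G\ge-\kappa$, because $H'\ge U$. We can therefore apply (15) to each eigenvector of $G$ with eigenvalue at most $\gamma$, and obtain

$$\operatorname{spec}G\subset[-w,w]\cup(\gamma,\infty). \tag{16}$$

Now we choose the initial state. Since $\operatorname{tr}\Pi(p)=1$, one of the two basis vectors $e$ of the particle at $(0,D/4)$ has $\|\Pi e\|^2\ge1/2$. Let $\phi_0$ be the product of $\Pi e/\|\Pi e\|$ and the ground state of $h(0)$. It decays exponentially away from $(0,D/4)$, and $Q\phi_0=0$. Thus $(H_*-E)\phi_0=O(F)$. The vector

$$\psi_0=J\phi_0-(H'-E)^{-1}(1-JJ^\dagger)RJ\phi_0,$$

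with the inverse taken on the complement of the range of $J$, then satisfies $(H-E)\psi_0=O(F)$.

Let $\mathcal E$ be the spectral projection of $H$ for $[E-w,E+w]$. Since $F\ll w$, we have $\mathcal E\psi_0=J\phi_0+o(1)$. Define

$$\psi(t)=e^{-itH}\mathcal E\psi_0/\|\mathcal E\psi_0\|,\qquad\phi(t)=J^\dagger\psi(t).$$

Relations (15) hold for $\psi(t)$ at all times. Let $\Phi_x$ be the configuration in which every block is in $|0\rangle$ or $|2m\rangle$, the particle is in the state $e$, and all $z_j=0$. Then

$$|\langle\Phi_x,\psi(0)\rangle|^2\ge\tfrac12-o(1). \tag{17}$$

The gap (16) prevents $\psi(t)$ from crossing the lines $U=\varphi$, where $\varphi=E\pm10w$. To prove this, for $0\le j\le30$ let $\chi_j$ equal 1 where $|U-\varphi|\le(2j+1)w/100$, equal 0 where $|U-\varphi|\ge(2j+2)w/100$, and be linear in $U$ in between. A nonzero matrix element of $H$ changes $U$ by at most $2rF\ll w$. Hence

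$$[H,\chi_j]=[H,\chi_j]\chi_{j+1},\qquad\|[H,\chi_j]\|\le200\,r\kappa F/w .$$

By (16), the operator $G-(E-\varphi)=(H-E)-(U-\varphi)$ has modulus at least $9w$. Applying it to $\chi_j\mathcal E$ gives

$$9w\|\chi_j\mathcal E\|\le2w\|\chi_j\mathcal E\|+200\,r\kappa Fw^{-1}\|\chi_{j+1}\mathcal E\| .$$

Since $\kappa F/w^2=\lambda^2$, we get $\|\chi_j\mathcal E\|\le\lambda\|\chi_{j+1}\mathcal E\|$, and so $\|\chi_0\mathcal E\|\le\lambda^{30}$.

Let $\Xi$ be the indicator of the strip $0\le Y\le D/2$, $|U-E|\le10w$. On this strip $Y=D/4+o(D)$, so it can be left only across the two lines just considered. Therefore $\|[H,\Xi]\mathcal E\|\le\lambda^{30}$. The initial state lies in the strip up to $o(1)$, and so does $\psi(t)$ for $t\le\lambda^{-26}$.

Furthermore, $\|G\,\Xi\psi(t)\|\le12w$. By (15), the expectation of $G_0$ in $\Xi\phi(t)$ is $O(w)=o(\gamma)$. Write $P_h$ for the ground-state projection of $h(X)$. We have shown that, uniformly for $0\le t\le\lambda^{-26}$,

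$$\Xi\phi=\phi+o(1),\qquad \Pi\phi=\phi+o(1),\qquad P_h\phi=\phi+o(1). \tag{18}$$

We can now compute the drift. Put $\alpha=2\pi/D$ and $Z=e^{i\alpha X}$, and consider

$$g(t)=\langle\psi,Z\psi\rangle+i\alpha\langle\phi,Z\Gamma\phi\rangle .$$

The choice of scales gives $r\kappa^2=o(F)$, $\gamma\alpha=o(F)$ and $\lambda^{30}=o(\alpha F)$.

For the first term of $g$, we have $\|[H,Z]\|=O(\alpha r\kappa)$ and $[K,Z]=\alpha Z\,\partial_1K+O(\gamma\alpha^2)$. By (15),

$$\frac d{dt}\langle\psi,Z\psi\rangle=i\alpha\langle\phi,Z\,\partial_1K\,\phi\rangle+o(\alpha F).$$

For the second term, (15) gives $i\dot\phi=H_*\phi+O(\kappa^2)$. The commutators $[H_*,Z]=O(\gamma\alpha)$ and $[h,\Gamma]=O(F/N)$ are $o(F)$. Since $\tau(Y)=Y$ within distance $D/8$ of the strip, (18) gives $i[\tau(Y),\Gamma]\phi=-(\partial_2\Gamma)\phi+o(1)$. The first identity in (13) now yields

$$\frac d{dt}\langle\phi,Z\Gamma\phi\rangle=-\langle\phi,Z(2\gamma\,\partial_1Q+F\partial_2\Gamma)\phi\rangle+o(F).$$

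In $\dot g$ the terms of order $\gamma$ cancel, leaving the operator $F(\partial_1f_1-\partial_2\Gamma)$. By (18) and $[\Pi,Z]=O(\alpha)$, we may insert $\Pi$ on both sides of it. The second identity in (13) then gives

$$\dot g=i\alpha F\bar\Omega\,g+o(\alpha F),\qquad g(0)=1+o(1). \tag{19}$$

At the time

$$T=\frac{\pi}{\alpha F|\bar\Omega|}=\frac{\pi D}{F}\le\lambda^{-26}=e^{O(\sqrt N)}$$

we therefore have $\langle\psi,Z\psi\rangle=-1+o(1)$. Thus $\tau(X)\ge3D/8$ with probability $1-o(1)$. By (18) and (15), with probability $1-o(1)$ every untuned block is in the state $|2m\rangle$. Any such configuration differs from $x$ in at least $2m\lfloor N/12m\rfloor\ge N/7$ spins. By unitarity and (17), the state $e^{-iTH}\Phi_x$ gives these configurations probability at least $1/2-o(1)$. Theorem 2 is proved. ∎

Let us now add random quantum jumps, and require that they conserve energy exactly, in the sense that the jump operators commute with $H$. The evolution over any time is then described by operators $K_a$ which commute with $H$ and satisfy $\sum_aK_a^\dagger K_a=1$. By Minkowski's inequality,

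$$\Big(\sum_a|\langle\Phi_y,K_a\Phi_x\rangle|^2\Big)^{1/2}\le\sum_E\|P_E\Phi_x\|\,\|P_E\Phi_y\| . \tag{20}$$

Under the conditions of Theorem 1, such jumps leave the separability intact, however frequent or nonlocal they are. Jumps of the kind proposed in [1] can restore statistical averaging in these systems only by connecting different eigenvalues of $H$.

Rigorous results on the absence of thermalization have been obtained in several other settings. Localization in disordered chains is proved in [5,6] under an assumption on level attraction, in [7] on an event whose probability decreases exponentially with the length, and in [8] in fixed energy intervals. Beyond one dimension, McDonough, Lemm and Lucas [9] prove slow spreading of correlations over long but finite times. The closest result for infinite times is that of Yin, Nandkishore and Lucas [10], who localize the eigenstates of low energy density for Hamiltonians built from error-correcting codes.

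Those theorems allow couplings independent of $N$, and they do not follow from ours. Theorem 1 instead covers every geometry, the whole spectrum and infinite times, with no spectral assumption. Theorem 2 shows that in this generality a stretched-exponential restriction on the interaction is necessary. To our knowledge, neither bound in (4) has appeared in the literature. Direct perturbation theory in the level spacing would require $\|V\|$ to be exponentially small in $N$.

Several ideas in the proofs come from earlier work. The successive elimination follows the multiscale analysis of Fröhlich and Spencer [11], and Lemma 1 is an estimate of Wegner's type [12]. The detuning of distant regions by random fields is also used in [10]. The idea that a small resonant system can delocalize a large one is that of the avalanche theory [13]. The counter is a version of Feynman's clock [14]. The drift (19) is the quantized Hall response [15], which has been used for energy conversion in [16] and for autonomous pumping in [17].

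For random pair couplings, physical arguments place the localization threshold at a power of $1/N$ [18,19]. They concern typical states and typical interactions, whereas the state and the interaction in Theorem 2 are specially chosen. Theorem 2 does show that no power-law condition guarantees separability for all states and all few-spin interactions. We have not tried to reduce the number 77. For pair interactions such as (2), Theorem 1 applies, and the optimality of its exponent remains open.

---

[1] V. A. Skrebnev and M. N. Ovchinnikov, *Metrical separability of the spin systems energetic surfaces and quantum jumps hypothesis*, arXiv preprint (June 1999).

[2] A. M. Odlyzko, J. Combin. Theory A **47**, 124 (1988).

[3] G. S. Lueker, Random Struct. Algorithms **12**, 51 (1998), Corollary 2.5; see also A. da Cunha et al., arXiv:2204.13929.

[4] X.-L. Qi, Y.-S. Wu and S.-C. Zhang, Phys. Rev. B **74**, 085308 (2006).

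[5] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[6] W. De Roeck, A. Hannani and F. Huveneers, arXiv:2612.37679.

[7] W. De Roeck, L. Giacomin, F. Huveneers and O. Prośniak, arXiv:2408.04338.

[8] A. Elgart and A. Klein, arXiv:2602.01441.

[9] B. T. McDonough, M. Lemm and A. Lucas, arXiv:2510.11831.

[10] C. Yin, R. Nandkishore and A. Lucas, Phys. Rev. Lett. **133**, 137101 (2024).

[11] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983).

[12] F. Wegner, Z. Phys. B **44**, 9 (1981).

[13] W. De Roeck and F. Huveneers, Phys. Rev. B **95**, 155129 (2017).

[14] R. P. Feynman, Found. Phys. **16**, 507 (1986).

[15] D. J. Thouless, M. Kohmoto, M. P. Nightingale and M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982).

[16] I. Martin, G. Refael and B. Halperin, Phys. Rev. X **7**, 041008 (2017).

[17] J. Bohm, J. Anglin and M. Fleischhauer, arXiv:2605.07708.

[18] B. Georgeot and D. L. Shepelyansky, Phys. Rev. E **62**, 3504 (2000).

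[19] I. V. Gornyi, A. D. Mirlin, D. G. Polyakov and A. L. Burin, arXiv:1611.02681.
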